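\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}
\begin{center}
{\large Quantum Potential Via No-Signalling\\ in the General Hamilton--Jacobi Equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the quantum potential (QP) from the Hamilton--Jacobi and continuity equations without postulating a wave function, an operator ordering, an action principle or locality. Let an arbitrary smooth functional of the density be added to the Hamilton--Jacobi equation of two systems. We prove that the position statistics of each system are insensitive to external potentials on the other if and only if this functional is a constant times Bohm's potential, plus mean-field terms built from the separate marginals. If nonlocal dependence on the action function is also allowed, this rigidity is lost completely. It returns in the relativistic regime: when each system has its own time, consistency of the two evolutions forces Bohm's potential among all smooth functionals of the state, in any metric signature.
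\end{abstract}

\section{Introduction}

In the de Broglie--Bohm theory, quantum motion differs from classical motion by one term in the Hamilton--Jacobi (HJ) equation, the quantum potential $-\hbar^2\nabla^2R/2mR$, where $\rho=R^2$ is the probability density \cite{bohm}. This term is normally read off from the Schr\"odinger equation, and so it is often called ad hoc. Mollai, Razavi, Jami and Ahanj \cite{mollai} proposed to obtain it instead from the operator HJ equation \cite{roncadelli}. With Weyl ordering they found $-\hbar^2\nabla^2\rho/8m\rho$, which is half of Bohm's term plus an additional ``quantum kinetic energy''. Their result depends on the ordering, and leaves open what singles out Bohm's expression.

Uniqueness theorems for the QP have been given by Hall and Reginatto \cite{hall}, Parwani \cite{parwani} and Dunkley \cite{dunkley}. They assume an action or a Hamiltonian with a local density, together with further axioms such as scaling, symmetry or linearity. Another route is the impossibility of signalling. The arguments of Gisin and coworkers \cite{gisin} presuppose the states and measurement rules of quantum theory. Polchinski and Czachor \cite{polchinski} showed that nonlinear terms built from reduced density matrices do not signal, but Polchinski's converse again presupposes the quantum observables. The closest work to ours is that of Werner, L\"ucke and Nattermann \cite{luna,luecke}, whose test uses only positions and external potentials. They applied it to the finite-parameter Doebner--Goldin family and to the logarithmic nonlinearity. Signalling in quantum--classical ensembles was found in \cite{savage}. For theories with several times \cite{petrat}, path independence has been shown to admit the QP in a Hamiltonian setting \cite{ipek}.

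In this work we solve the test of \cite{luna,luecke} for \emph{all} smooth functionals of the density, including nonlocal ones. The solutions are Bohm's potential with one common coefficient, and mean-field terms (Theorem 1). This is a converse to the construction of \cite{polchinski} that uses no quantum kinematics. We then show that for functionals which also depend on the action $S$, no-signalling places no restriction at all on the part that couples the two systems (Theorem 2). For this larger class we classify the consistent two-time theories, and Bohm's potential is again forced (Theorem 3).

As in \cite{mollai}, the QP will come from commutation relations, but here they are commutators of flows of classical ensembles. Generating diffeomorphisms by commuting potentials with the kinetic term is familiar from current algebra and quantum control \cite{dashen}, and our use of an annihilating Lie algebra follows nonlinear control theory \cite{isidori}.

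Section 2 treats a single time and compares the result with the operator orderings. Section 3 treats two times and the relativistic regime. Section 4 gives the conclusion.

\section{Non-Relativistic Quantum Potential}

Let two systems have configurations $x\in M_1$ and $y\in M_2$. Each $M_i$ is a compact connected manifold without boundary, of dimension $n_i\ge2$, with a nondegenerate inverse mass tensor $g_i$. The basic example is a periodic box with $g_i={\bf 1}/m_i$, but the signature is arbitrary unless stated. Integrals, gradients and divergences refer to $g=g_1+g_2$ on $M=M_1\times M_2$. Indices $j,k$ belong to $M_1$ and $a,b,c$ to $M_2$. We write $G,\xi$ for a symmetric contravariant 2-tensor and a vector field on $M_1$, $\gamma,\eta$ for such objects on $M_2$, and $H,w$ for general ones.

A state is a smooth probability density $\rho=R^2=e^\ell>0$ together with a smooth function $S$ on $M$. The function $S$ and all potentials are taken modulo constants. The marginals of $\rho$ are $\rho_1(x)$ and $\rho_2(y)$. A functional is \emph{smooth} if all its iterated directional derivatives exist and are jointly continuous in the $C^\infty$ topology \cite{hamilton}. A prime on a functional denotes its derivative in $\rho$. Put
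\[
\Delta_Hu=\dv(H\,du),\qquad L_Hu=\dv(\rho H\,du),\qquad B_H=-\frac{\Delta_HR}{2R}.
\]
Thus $\hbar^2B_g$ is Bohm's potential. With $\ell_j=\partial_j\ell$ and so on, the formula $L_H(u/R)=R\Delta_Hu-u\Delta_HR$ gives
\begin{equation}\label{bohmid}
L_GB_\gamma=L_\gamma B_G,\qquad
\rho\,\partial_jB_\gamma=-\tfrac14L_\gamma\ell_j,\qquad
\rho\,\partial_aB_G=-\tfrac14L_G\ell_a .
\end{equation}

The general HJ and continuity equations are
\begin{equation}\label{hj}
\partial_tS+\tfrac12g(dS,dS)+V_1(x)+V_2(y)+Q[\rho]=0,\qquad \partial_t\rho+L_gS=0 .
\end{equation}
Here $V_1,V_2$ are external potentials, and $Q$ is any smooth map from densities to smooth functions on $M$.

We regard evolutions as vector fields on the space of states, acting on functionals by differentiation. Define
\begin{align*}
X_{H,P}:&\quad \dot\rho=-L_HS,\qquad \dot S=-\tfrac12H(dS,dS)-P,\\
D_w:&\quad \dot\rho=-\dv(\rho w),\qquad \dot S=-wS,
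\end{align*}
and $Y_P=X_{0,P}$. The function $P$ may depend on the state. Equation (\ref{hj}) is the field $X+Y_{V_1+V_2}$ with $X=X_{g,Q}$. With $\delta_wP=wP+D_wP$, differentiation gives the commutation relations
\begin{gather}
[D_w,D_{w'}]=D_{[w,w']},\qquad [D_w,X_{H,P}]=X_{\Lie_wH,\,\delta_wP},\label{c1}\\
[Y_q,X_{H,P}]\rho=L_Hq,\qquad [Y_q,X_{H,P}]S=H(dS,dq)-Y_qP+X_{H,P}\,q.\label{c2}
\end{gather}
In particular $[X,Y_V]=D_{\nabla V}$ for a fixed function $V$. The functionals
\[
F_f=\int\rho f,\qquad J_w=\int\rho\,wS,\qquad K_H=\tfrac12\int\rho H(dS,dS)
\]
satisfy
\begin{equation}\label{obs}
\begin{gathered}
XF_f=J_{\nabla f},\qquad D_wJ_{w'}=J_{[w,w']},\\
D_wK_H=K_{\Lie_wH},\qquad XJ_w=-K_{\Lie_wg}-\int\rho\,wQ .
\end{gathered}
\end{equation}

Suppose that potentials $V^{(s)}=V^{(s)}_1+V^{(s)}_2$ act in turn for durations $t_1,\dots,t_r$. The coefficient of $t_1\cdots t_r$ in the final expectation of $f(x)$ is
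\begin{equation}\label{ns}
(X+Y_{V^{(1)}})\cdots(X+Y_{V^{(r)}})F_f .
\end{equation}
We say that \emph{system 2 cannot signal to system 1} if (\ref{ns}) is independent of the $V_2^{(s)}$, for all $r$, $f$, $V_1^{(s)}$ and all states. This is the short-time expansion of the physical requirement, and it makes sense without an existence theorem for (\ref{hj}). Our goal is to show that it holds exactly when
\begin{equation}\label{form}
Q=\kappa B_g+U_1[\rho_1](x)+U_2[\rho](y),\qquad \kappa\in\mathbb R\ \text{constant}.
\end{equation}

\medskip\noindent{\it Sufficiency.} For a number $\kappa$ put $Z_H=X_{H,\kappa B_H}$. If $\kappa\neq0$, choose $\mu\in\mathbb C$ with $\mu^2=-\kappa$. As a computing device, introduce
\[
\psi_\pm=Re^{\pm S/\mu},\qquad \Gamma(x,x')=\int\psi_+(x,y)\,\psi_-(x',y)\,dy .
\]
Along $Z_H+Y_W$ one has $\pm\mu\dot\psi_\pm=(\frac\kappa2\Delta_H-W)\psi_\pm$. Hence, along $Z_G+Z_\gamma+Y_{W_1(x)+W_2(y)}$,
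\begin{equation}\label{gam}
\mu\dot\Gamma=\Big[\tfrac\kappa2(\Delta_{G,x}-\Delta_{G,x'})-W_1(x)+W_1(x')\Big]\Gamma .
\end{equation}
For (\ref{form}) we have $W_1=V_1+U_1[\rho_1]$ and $\rho_1(x)=\Gamma(x,x)$. So (\ref{gam}) is a closed equation, and (\ref{ns}) depends only on $\Gamma$ and the $V_1^{(s)}$. If $\kappa=0$, the same argument applies to the moments $\int\rho A(x,d_xS)$, with $A(x,p)$ polynomial in $p$. Their time derivatives are the moments of the Poisson brackets $\{A,\frac12g_1(p,p)+W_1\}$.

We record three further identities. Let $I_G=\frac12\int G(dR,dR)$, so that $I_G'(\sigma)=\int B_G\sigma$. The functional $K_G+\kappa I_G=\frac\kappa2\int G(d\psi_+,d\psi_-)$ is linear in $\Gamma$. Therefore, for fixed $W_1(x)$ and $W_2(y)$,
\begin{equation}\label{lin}
\begin{gathered}
{}[Z_G+Y_{W_1},Z_\gamma+Y_{W_2}]=0,\\
Z_\gamma(K_G+\kappa I_G)=0,\qquad Z_\gamma Z_g(K_G+\kappa I_G)=0 .
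\end{gathered}
\end{equation}
These are polynomial in $\kappa$, so they also hold for $\kappa=0$.

\medskip\noindent{\it The commutator algebra.} For necessity, we first show that commutators generate every kinetic tensor. The operator in part (b) below is similar to those used in \cite{billig}.

\begin{lemma}\label{gen}
On each $M_i$: (a) every vector field is a finite sum of brackets of two gradients; (b) every symmetric contravariant 2-tensor is a finite sum of terms $\Lie_w\Lie_{w'}g_i$.
\end{lemma}
\pf (a) Let $T(z_1,z_2,z_3)=\frac13\sum_{\rm cyc}g_i(dz_1,dz_2)\nabla z_3$. Since $T(z,z,z)=[\nabla z,\nabla(z^2/2)]$, polarization shows that every value of $T$ is a sum of brackets. The Leibniz rule gives
\[
f\,g_i(dz,dz)\nabla z=T(fz,z,z)-T(z^2/2,f,z).
\]
Non-null gradients span each tangent space, so a partition of unity completes the proof.

(b) Suppose $wz=0$, and put $\Lambda H=-w\otimes Hdz-Hdz\otimes w$. Then $\Lie_{fzw}=z\Lie_{fw}+f\Lambda$ and $\Lie_{fz^2w}=z^2\Lie_{fw}+2zf\Lambda$. Multiplication by $z$ commutes with these operators. Hence
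\[
(\Lie_{fz^2w}\Lie_w-2\Lie_{fzw}\Lie_{zw}+\Lie_{fw}\Lie_{z^2w})g_i=-2f\Lambda^2g_i=-4f\,g_i(dz,dz)\,w\otimes w .
\]
In a chart take $w$ constant, $z$ linear and $f$ of small support. As $n_i\ge2$, the vectors annihilated by a non-null covector contain an open set, so their squares span all symmetric tensors. Use a partition of unity again.\qed

Assume now that 2 cannot signal to 1. Let $\mathcal A$ be the smallest vector space of functionals that contains all $F_f$ with $f=f(x)$ and is preserved by $X$ and all $Y_{V_1}$. Let $\mathfrak n$ be the set of vector fields that annihilate $\mathcal A$. The assumption gives $Y_{V_2}\in\mathfrak n$. The bracket of an element of $\mathfrak n$ with a field that preserves $\mathcal A$ lies in $\mathfrak n$.

By (\ref{c1}), (\ref{c2}) and Lemma \ref{gen}(a), every $D_\eta$ lies in $\mathfrak n$ and every $D_\xi$ preserves $\mathcal A$. By (\ref{obs}), every $J_\xi$ lies in $\mathcal A$. Now apply Lemma \ref{gen}(b) to $[D_\eta,[D_{\eta'},X]]$ and to $D_\xi XJ_{\xi'}$. For every $\gamma$ and $G$ we obtain smooth functionals $P_\gamma[\rho]$ and $\Phi_G[\rho]$ with
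\[
X_{\gamma,P_\gamma}\in\mathfrak n,\qquad E_G:=K_G+\Phi_G\in\mathcal A .
\]
Let $\phi_G$ be a distribution that represents $\Phi_G'$. Since $X_{\gamma,0}K_G=0$ by (\ref{lin}),
\[
0=X_{\gamma,P_\gamma}E_G=\langle L_GP_\gamma-L_\gamma\phi_G,\,S\rangle .
\]
As $S$ is arbitrary,
\begin{equation}\label{key}
L_GP_\gamma=L_\gamma\phi_G\qquad\text{for all }G,\gamma .
\end{equation}

\medskip\noindent{\it Emergence of the QP.} Equation (\ref{key}) can be solved at a single density, and this is why no locality is needed. Let $C=(\ell_{ja})$ be the mixed Hessian. Call $\rho$ \emph{correlated} if $C\not\equiv0$. Call it \emph{generic} if $\operatorname{rank}C\ge2$ on a dense set and $\{C\neq0\}$ is connected.

By Thom's theorem \cite{gg}, the jets of a residual set of functions $\ell$ are transverse to any given submanifolds of jet space. The conditions $\operatorname{rank}C=1$ and $C=0$ have codimensions $(n_1-1)(n_2-1)\ge1$ and $n_1n_2\ge4$. So generic densities are residual, and in particular dense.

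Let $\mathcal K$ be the space of smooth $\sigma$ with $\int\sigma\,dy=0$. We use the standard fact that inverses of invertible elliptic operators on a compact manifold depend smoothly on the coefficients \cite{hamilton}. It implies that $L_{\gamma_0}C^\infty(M)=\mathcal K$ when $\gamma_0$ is positive definite.

\begin{lemma}\label{rigid}
Let $\rho$ be generic. Suppose that a distribution $\phi_G$ is given for each $G$, and a smooth function $P_\gamma$ for each $\gamma$, such that (\ref{key}) holds. Then there is one number $\kappa$ such that, for all $G$ and $\gamma$,
\begin{equation}\label{sol}
d_x(P_\gamma-\kappa B_\gamma)=0,\qquad d_y(\phi_G-\kappa B_G)=0 .
\end{equation}
\end{lemma}
\pf The function $L_{\gamma_0}\phi_G$ is smooth and lies in $\mathcal K$. So $\phi_G$ differs from a smooth function by a distribution that annihilates $\mathcal K$, that is, by a distribution in $x$ alone. We may discard it and take $\phi_G$ smooth.

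For $f=f(x)$, comparing (\ref{key}) for $G$ and for $fG$ gives
\[
\rho\,G(df,dP_\gamma)=L_\gamma(\phi_{fG}-f\phi_G).
\]
Near a given point of $M_1$ take $G^{jk}=\delta^{jk}$ and $f=x^j$. Then $\rho\,\partial_jP_\gamma=L_\gamma\chi_j$, with $\chi_j$ independent of $\gamma$. Put $\Omega_{jb}=\partial_b\chi_j$. In coordinates $y$ with unit volume density,
\begin{equation}\label{om}
\partial_jP_\gamma=(\partial_a\gamma^{ab})\Omega_{jb}+\gamma^{ab}(\partial_a\Omega_{jb}+\ell_a\Omega_{jb}).
\end{equation}
The values and first derivatives of $\gamma$ at a point are arbitrary. Hence (\ref{om}) determines $\Omega$, which is therefore a global tensor field. By construction $\partial_a\Omega_{jb}=\partial_b\Omega_{ja}$.

Next use $\partial_k\partial_jP_\gamma=\partial_j\partial_kP_\gamma$. The coefficient of $\partial_a\gamma^{ab}$ gives $\partial_k\Omega_{jb}=\partial_j\Omega_{kb}$. The remaining terms, with $\gamma=v\otimes v$, give
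\[
Cv\wedge\Omega v=0\qquad\text{for every vector $v$ tangent to $M_2$}.
\]
So $\Omega v=\lambda(v)Cv$ when $Cv\ne0$. If $Cv$ and $Cv'$ are independent, then $\lambda(v)=\lambda(v+v')=\lambda(v')$. It follows that $\Omega=\lambda C$ wherever $\operatorname{rank}C\ge2$. By continuity this holds on all of $\{C\neq0\}$, with $\lambda$ a smooth function.

Both $\Omega$ and $C$ are closed in each index. Therefore
\[
\partial_k\lambda\,C_{jb}=\partial_j\lambda\,C_{kb},\qquad \partial_a\lambda\,C_{jb}=\partial_b\lambda\,C_{ja},
\]
which forces $d\lambda=0$ where the rank is at least 2. By genericity, $\lambda$ is a constant and $\Omega=\lambda C$ everywhere. Now (\ref{bohmid}) gives the first equation in (\ref{sol}), with $\kappa=-4\lambda$. Finally $L_{\gamma_0}\phi_G=\kappa L_GB_{\gamma_0}=\kappa L_{\gamma_0}B_G$, which gives the second.\qed

\noindent{\it The coefficient is a constant.} So far $\kappa$ may depend on $\rho$. At a point where $C\neq0$, (\ref{bohmid}) shows that $\partial_jB_\gamma\neq0$ for some $j$ and some $\gamma$ vanishing at that point. The ratio $\partial_jP_\gamma/\partial_jB_\gamma$ therefore extends $\kappa$ to a smooth functional on all correlated densities. Equations (\ref{sol}) persist by continuity.

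The second of them says that $\Phi_G'(\sigma)=\kappa I_G'(\sigma)$ for $\sigma\in\mathcal K$. Symmetry of second derivatives gives
\[
\kappa'(\sigma)I_G'(\tilde\sigma)=\kappa'(\tilde\sigma)I_G'(\sigma),\qquad\sigma,\tilde\sigma\in\mathcal K .
\]
If $\kappa'$ were nonzero on $\mathcal K$, all the forms $d_yB_G$ would be multiples of one form. But by (\ref{bohmid}) we can choose two tensors $G$ with disjoint supports and $d_yB_G\not\equiv0$. So $\kappa'$ vanishes on $\mathcal K$.

Next, $[D_\xi,X_{\gamma,P_\gamma}]=Y_{\delta_\xi P_\gamma}$ lies in $\mathfrak n$. Applying it to $E_G$ gives $L_G\delta_\xi P_\gamma=0$, and with $G$ positive definite, $d_x\delta_\xi P_\gamma=0$. From $D_\xi R=-\xi R-\frac12R\dv\xi$ we get $\delta_\xi B_\gamma=0$. Hence $(D_\xi\kappa)\,d_xB_\gamma=0$, and so $D_\xi\kappa=0$.

Every variation $\sigma$ of $\rho$ is a sum of some $\dv(\rho\xi)$ and an element of $\mathcal K$: solve $\dv(\rho_1\xi)=\int\sigma\,dy$. Thus $\kappa'=0$. Any two correlated densities are joined through correlated densities by the normalized path $(1-s)\ell^0+s\ell^1+s(1-s)\ell^2$, where the mixed Hessian of $\ell^2$ is outside the span of those of $\ell^0,\ell^1$. So $\kappa$ is a constant, and (\ref{sol}) holds at every density.

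At each state, $X_{\gamma,P_\gamma}-Z_\gamma$ now equals some $Y_{V_2}$. Also, the densities with a given marginal $\rho_1$ form a convex set with tangent space $\mathcal K$. We conclude that
\begin{equation}\label{zg}
Z_\gamma\in\mathfrak n,\qquad E_G=K_G+\kappa I_G+\Psi_G[\rho_1]
\end{equation}
for some smooth functional $\Psi_G$.

\medskip\noindent{\it The remainder.} Write $Q=\kappa B_g+U$, so that $X=Z_g+Y_U$. We have $Z_\gamma XE_G=0$. The term $Z_g\Psi_G$ depends only on $\rho_1$ and $X\rho_1$, and $Z_\gamma$ annihilates both. With (\ref{lin}) and (\ref{zg}), what remains is
\begin{equation}\label{rem}
Z_\gamma\int\rho\,G(dS,dU)=0 .
\end{equation}
For a vector field $v(x,y)$ tangent to $M_2$, define
\[
\mathcal T_j[v]=v^a\partial_a\partial_jU-\partial_j\big(U'(\dv\rho v)\big).
\]
Along $Z_\gamma$, with $v=\gamma\,dS$, we have $\dot\rho=-\dv\rho v$ and $\partial_j\dot S=-v^a\partial_a\partial_jS-\kappa\,\partial_jB_\gamma$. After an integration by parts, (\ref{rem}) reads
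\[
\int\rho\,G(dS,\mathcal T[\gamma\,dS])=\kappa\int\rho\,G(dB_\gamma,dU).
\]
Setting $S=0$ shows that the right side vanishes.

Take $S=f(x)h(y)$. Let $\eta$ be supported in a chart, and suppose $dh\neq0$ on its support. Then $\gamma\,dh=\eta$ for
\[
\gamma=\eta\otimes\zeta+\zeta\otimes\eta-(\eta h)\,\zeta\otimes\zeta,\qquad \zeta h=1\ \text{on supp}\,\eta .
\]
Hence $\int\rho\,h\,G(df,\mathcal T[f\eta])=0$. Every $h$ is a difference of two admissible ones, as one sees by adding a large multiple of a coordinate. So this holds for all $h$ and $G$, and the symmetric product of $df$ and $\mathcal T[f\eta]$ vanishes pointwise. Thus $\mathcal T[f\eta]=0$ wherever $df\neq0$. At a given $x$, every $f$ is a difference of two functions with $df\ne0$, so $\mathcal T[f\eta]=0$ for all $f$. Sums of the fields $f\eta$ are dense, and therefore $\mathcal T[v]=0$ for all $v$.

Now choose $\rho v^a=\partial_b\omega^{ab}$, with $\omega$ antisymmetric and supported in a chart. Then $\dv\rho v=0$, while $v$ is arbitrary at a given point because $n_2\ge2$. This gives $\partial_a\partial_jU=0$. The equation $\mathcal T=0$ then says that $d_xU'(\sigma)=0$ for all $\sigma\in\mathcal K$. So $d_xU$ depends only on $x$ and $\rho_1$, which is (\ref{form}).

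If signalling is impossible in both directions, apply this result twice. The two constants agree, because $d_xd_yB_g$ is not identically zero. We have proved:

\begin{theorem}
Let $Q[\rho]$ be any smooth functional in (\ref{hj}). System 2 cannot signal to system 1 if and only if (\ref{form}) holds. Neither system can signal to the other if and only if
\[
Q=\kappa B_g+U_1[\rho_1](x)+U_2[\rho_2](y)
\]
for a real constant $\kappa$ and smooth functionals $U_1,U_2$.
\end{theorem}

For $\kappa=\hbar^2>0$ this is the Schr\"odinger equation with mean-field potentials, and $\hbar$ is necessarily the same for both systems. The case $\kappa=0$ is classical, and $\kappa<0$ gives a pair of forward and backward heat equations.

We can now compare with \cite{mollai}. In a flat box, order the weighted kinetic term in the manner of von Roos \cite{roos}, as the Hermitian part of $\frac12\rho^\alpha\hat p\,\rho^{1-\alpha-\beta}g\,\hat p\,\rho^\beta$. Apply it to $e^{iS/\hbar}$, divide by $\rho e^{iS/\hbar}$ and take the real part. The correction to $\frac12g(dS,dS)$ is
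\[
Q=\hbar^2(\alpha+\beta)B_g-\frac{\hbar^2}{8}(\alpha+\beta-4\alpha\beta)\,g(d\ell,d\ell).
\]
The tensor $d_xd_yB_g$ has a nonzero part linear in $\ell$, while $d_xd_y\,g(d\ell,d\ell)$ is quadratic and nonzero. So Theorem 1 requires $\alpha+\beta=4\alpha\beta$, in agreement with \cite{luecke} for this family. Weyl ordering gives the same $Q$ as $(\alpha,\beta)=(\frac12,0)$. The last term is then the extra energy of \cite{mollai}, and it permits signalling. The only non-signalling ordering in this family with $\kappa=\hbar^2$ is $R\,\hat p^2R$.

Finally, we ask whether $Q$ could be allowed to depend on $S$ as well. Let $g$ be positive definite and let $Q_0[\rho,S]$ be any smooth functional. With $Q_0$ and added potentials $W_1(x)+W_2(y)$, which may depend on the state, the equations of motion give
\[
\partial_t^2\rho_i=\mathcal R_i[\rho,S]+\dv(\rho_i\nabla W_i).
\]
Here $\mathcal R_i$ has integral zero and does not involve $W_1$ or $W_2$. Solve the elliptic equations $\dv(\rho_i\nabla U_i)=-\mathcal R_i$ and take $W_i=V_i+U_i$. Then $\partial_t^2\rho_i=\dv(\rho_i\nabla V_i)$, which is a closed equation for each marginal. Hence:

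\begin{theorem}
If $g$ is positive definite, then for every smooth $Q_0[\rho,S]$ there are smooth $U_1[\rho,S](x)$ and $U_2[\rho,S](y)$ such that $Q_0+U_1+U_2$ permits no signalling in either direction.
\end{theorem}

So independence of $S$ cannot be dropped from Theorem 1. Without it, $d_xd_yQ$ is unconstrained.

\section{Relativistic Quantum Potential}

The proof of Theorem 1 did not use the signature. It therefore applies when the $M_i$ are spacetimes and $t$ is the invariant parameter of Stueckelberg \cite{stueck}. In a relativistic theory, however, two separated systems should not need a common clock. We give each one its own parameter $\tau_i$:
\begin{equation}\label{two}
\partial_{\tau_i}S+\tfrac12g_i(dS,dS)+V_i+Q_i[\rho,S]=0,\qquad\partial_{\tau_i}\rho+L_{g_i}S=0 .
\end{equation}
Now $Q_1$ and $Q_2$ are arbitrary smooth functionals of the whole state. Only $dS$ enters below, so $S$ may be multivalued with fixed periods, as plane waves in a box require.

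Put $X_i=X_{g_i,Q_i}$. We call (\ref{two}) \emph{consistent} if the mixed time derivatives agree at every state, that is,
\begin{equation}\label{cons}
[X_1+Y_{V_1},\,X_2+Y_{V_2}]=0\qquad\text{for all }V_1(x),\,V_2(y).
\end{equation}
Our goal is to show that this alone forces the QP. We need two lemmas. The first is immediate for definite $g_1$, but a wave operator can have a large kernel.

\begin{lemma}\label{ker}
If a smooth functional $q[\rho,S]$ satisfies $L_{g_1}q=0$ at every state, then $d_xq=0$.
\end{lemma}
\pf Differentiate the equation in a direction $\sigma$ with $\int\sigma=0$, multiply by $q$ and integrate. Since $L_{g_1}$ is symmetric, we get $\int\sigma\,g_1(dq,dq)=0$. So $g_1(dq,dq)$ is constant. It is zero, because $q$ has a critical point.

Hence $w=g_1dq$ is a geodesic field on each $M_1\times\{y\}$, and $A=\nabla w$ obeys the Riccati equation $\nabla_wA=-A^2+{\rm Riem}(w,\cdot)w$. The geodesic and Riccati equations define a vector field $\Xi$, independent of the state, on the manifold $\mathcal N$ of all $(x,y,w,A)$ with $w\neq0$. Let $N=\dim\mathcal N$. The equation $L_{g_1}q=0$ reads $\Theta_\ell:=d\ell(w)+\operatorname{tr}A=0$. If $d_xq\neq0$ somewhere, then $\Theta_\ell$ vanishes along an orbit of $\Xi$. So the map
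\[
(\Theta_\ell,\ \Xi\Theta_\ell,\ \dots,\ \Xi^N\Theta_\ell):\mathcal N\to\mathbb R^{N+1}
\]
has a zero.

The function $\Xi^r\Theta_\ell$ is the $(r+1)$-th derivative of $\ell$ along the geodesic, plus a term independent of $\ell$. Perturb $\ell$ within a finite-dimensional space $E$ that realizes all $(N+1)$-jets at every point. The resulting map $\mathcal N\times E\to\mathbb R^{N+1}$ is a submersion. Its zero set has dimension $\dim E-1$, so it projects to a null set in $E$. Thus $d_xq=0$ for a dense set of densities, and by continuity for all.\qed

\begin{lemma}\label{res}
A residual set of densities has the following properties.

(a) If vector fields $\theta(x)$ and $\zeta(y)$ satisfy $\dv(\rho(\theta+\zeta))=0$ on a nonempty open product $O\times O'$, then $\theta=0$ on $O$ and $\zeta=0$ on $O'$.

(b) For every nonempty open $O\subset M_1$ and a dense set of $y$, the functions $1,\ \ell_a,\ \ell_{ab},\ \ell_a\ell_b$ $(a\le b)$ of $x\in O$ are linearly independent. The same holds with the systems exchanged.
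\end{lemma}
\pf The nonvanishing of a nonzero polynomial in the jets of $\ell$ at finitely many points is an open dense condition. We impose such conditions for each pair $O,O'$ from countable bases of coordinate balls, and use Baire's theorem.

For (b), fix $y\in O'$ and as many points of $O$ as there are functions. The determinant of the values is a nonzero polynomial, since distinct monomials are linearly independent.

For (a), let $p=n_1+n_2+2$, and fix distinct points $x_r\in O$ and $y_s\in O'$, with $r,s\in\mathbb Z/p$. At the points $(x_r,y_s)$, the equation $\dv\theta+\theta\ell+\dv\zeta+\zeta\ell=0$ is a linear system for the values of $\theta,\dv\theta,\zeta,\dv\zeta$. It always has the line of solutions $\theta=\zeta=0$, $\dv\theta=-\dv\zeta=\text{const}$. There are no others if $d\ell(x_r,y_s)$ equals
\[
0,\ 0,\ dx^1,\dots,dx^{n_1},\ dy^1,\dots,dy^{n_2}\qquad\text{for } s-r=0,1,\dots,p-1 .
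\]
So some minor is a nonzero polynomial whose nonvanishing excludes other solutions. It follows that $\theta$ and $\zeta$ vanish at some point of every basic ball in their domains, and hence identically.\qed

Assume now (\ref{cons}). Then $X_1$ commutes with $X_2$ and with every $Y_{V_2}$. By (\ref{c2}) and (\ref{lin}), this gives $Y_{V_2}Q_1=0$ and, from the density component of $[X_1,X_2]$,
\begin{equation}\label{base}
L_{g_1}Q_2=L_{g_2}Q_1 .
\end{equation}
The field $X_1$ also commutes with
\[
[X_2,Y_{V_2}]=D_\eta+Y_q,\qquad\eta=\nabla V_2,\quad q=-Y_{V_2}Q_2 .
\]
The density component of this commutator is $L_{g_1}q=0$, so $d_xq=0$ by Lemma \ref{ker}. In particular $Y_qQ_1=0$. The $S$ component then reads $\delta_\eta Q_1=X_1q$, which is a function of $y$ alone. Since $[\delta_\eta,\delta_{\eta'}]=\delta_{[\eta,\eta']}$, Lemma \ref{gen}(a) extends this conclusion to all $\eta$. Together with the symmetric statement,
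\begin{equation}\label{cov}
d_x\delta_\eta Q_1=0,\qquad d_y\delta_\xi Q_2=0\qquad\text{for all }\eta,\xi .
\end{equation}

Let $\mathcal E_1$ be the linear span of the pairs
\[
(\Lie_{\xi_1}\cdots\Lie_{\xi_r}g_1,\ \delta_{\xi_1}\cdots\delta_{\xi_r}Q_1),\qquad r\ge0,
\]
and define $\mathcal E_2$ likewise. By Lemma \ref{gen}(b), every tensor occurs as a first entry. We claim that for all $(G,\phi)\in\mathcal E_1$ and $(\gamma,P)\in\mathcal E_2$,
\begin{equation}\label{mod}
L_GP-L_\gamma\phi=\dv(\rho(\theta+\zeta))
\end{equation}
with vector fields $\theta(x)$ and $\zeta(y)$ that depend smoothly on the state.

The proof is by induction, starting from (\ref{base}). The operator $\sigma\mapsto\dv(\sigma w)+D_w\sigma$ annihilates $\rho$ and sends $L_HP$ to $L_{\Lie_wH}P+L_H\delta_wP$. For $w=\eta$ it preserves the form of the right side of (\ref{mod}). On the left it produces the expression for the pair $(\Lie_\eta\gamma,\delta_\eta P)$, and the extra term $-L_\gamma\delta_\eta\phi$. By (\ref{cov}) and $[\delta_\xi,\delta_\eta]=0$, the function $\delta_\eta\phi$ depends on $y$ alone, so the extra term is absorbed into $\zeta$. The case $w=\xi$ is symmetric.

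We next remove $\theta$ and $\zeta$. Fix a state whose density is generic and satisfies Lemma \ref{res}. Call a pair \emph{small} if its tensor vanishes on a nonempty open set. By a partition of unity, every pair is a sum of small pairs, one of which may have tensor zero.

Let $(G,\phi)$ be small, with $G=0$ on $O$. If $(\gamma,P)$ is small, then Lemma \ref{res}(a) shows that $\theta=0$ on $O$ in (\ref{mod}). By linearity, for every $\gamma$ the function
\[
\rho^{-1}L_\gamma\phi=(\partial_a\gamma^{ab})\partial_b\phi+\gamma^{ab}(\partial_a\partial_b\phi+\ell_a\partial_b\phi)
\]
is, on $O\times M_2$, a combination of $1$ and the $\ell_a$ with coefficients smooth in $y$. Comparing the local choices $\gamma={\bf 1}$ and $\gamma=y^b{\bf 1}$ gives
\[
\partial_b\phi=\alpha_b(y)+\beta_b^c(y)\,\ell_c .
\]
For constant $\gamma=v\otimes v$, the part quadratic in $\ell$ is then $(v^a\ell_a)(v^b\beta_b^c\ell_c)$. By Lemma \ref{res}(b) it vanishes, so $\beta=0$. Subtracting $\phi(x_0,y)$ from $\phi$, with $x_0\in O$, we arrange that $d_y\phi=0$ on $O\times M_2$. In the same way, subtract a function of $x$ from $P$ in each small pair $(\gamma,P)$.

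These corrections preserve the form of (\ref{mod}). For two corrected pairs, its left side vanishes on $O\times M_2$, so $\zeta=0$ by Lemma \ref{res}(a). By symmetry $\theta=0$. Sums of corrected pairs therefore satisfy (\ref{key}), and Lemma \ref{rigid} gives
\[
Q_1=\kappa B_{g_1}+U_1(x)+u_2(y),\qquad Q_2=\kappa B_{g_2}+U_2(y)+u_1(x).
\]
Inserting this in (\ref{base}) and using (\ref{bohmid}) yields $\dv(\rho(\nabla u_1-\nabla u_2))=0$. So $u_1$ and $u_2$ are constants, by Lemma \ref{res}(a).

Let $\mathcal O$ be the open set of states with $d_yB_{g_1}\not\equiv0$. For definite $g_1$, these are exactly the correlated states. The ratio $\partial_aQ_1/\partial_aB_{g_1}$, taken at a suitable point, extends $\kappa$ smoothly to $\mathcal O$. By continuity,
\begin{equation}\label{form2}
Q_1=\kappa B_{g_1}+U_1(x),\qquad Q_2=\kappa B_{g_2}+U_2(y)\qquad\text{on }\mathcal O,
\end{equation}
where $\kappa$, $U_1$ and $U_2$ may depend on the state.

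It remains to see how they depend on the times. By (\ref{lin}), the two flows commute when $\kappa,U_1,U_2$ are frozen. Writing $\partial_{\tau_i}$ for $X_i+Y_{V_i}$, we find that for (\ref{form2}) the condition (\ref{cons}) is equivalent to
\begin{equation}\label{last}
(\partial_{\tau_1}\kappa)B_{g_2}+\partial_{\tau_1}U_2=(\partial_{\tau_2}\kappa)B_{g_1}+\partial_{\tau_2}U_1\pmod{\text{constants}}.
\end{equation}
At a given point, the fourth-order terms of $\partial_j\partial_aB_{g_1}$ and $\partial_j\partial_aB_{g_2}$ are $-\frac14g_1^{kk'}\ell_{kk'ja}$ and $-\frac14g_2^{bc}\ell_{bcja}$. These can be varied freely and independently. Hence $d_xd_yB_{g_1}$ and $d_xd_yB_{g_2}$ are linearly independent for a dense set of densities. In particular $\mathcal O$ is dense.

Applying $d_xd_y$ to (\ref{last}) now gives $\partial_{\tau_1}\kappa=\partial_{\tau_2}\kappa=0$. The two remaining terms depend on different variables, so each is constant on $M$. Conversely, these conditions give (\ref{last}) on $\mathcal O$, and so (\ref{cons}) everywhere by continuity. We have proved:

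\begin{theorem}
Let $g_1,g_2$ have any signatures, and let $Q_1[\rho,S]$ and $Q_2[\rho,S]$ be any smooth functionals. The equations (\ref{two}) are consistent if and only if, on the open dense set $\mathcal O$, they have the form (\ref{form2}) with
\[
\partial_{\tau_1}\kappa=\partial_{\tau_2}\kappa=0,\qquad \partial_{\tau_2}\,dU_1=0,\qquad\partial_{\tau_1}\,dU_2=0
\]
for all external potentials.
\end{theorem}

Thus both systems carry Bohm's potential with the same coefficient, and no external potential can change that coefficient.

In Minkowski space take $g_i=\operatorname{diag}(1,-1,-1,-1)/m_i$, $\kappa=\hbar^2$ and $U_i=V_i=0$. Solutions with $\partial_{\tau_i}\rho=0$ and $\partial_{\tau_i}S=-m_ic^2/2$ then obey, in the coordinates of each particle,
\[
\frac{\partial^\nu S\,\partial_\nu S}{2m_i}-\frac{m_ic^2}{2}-\frac{\hbar^2}{2m_i}\frac{\partial^\nu\partial_\nu R}{R}=0,\qquad\partial^\nu(R^2\partial_\nu S)=0 .
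\]
This is the Klein--Gordon equation in polar form. It contains the full relativistic QP and no additional kinetic term.

\section{Conclusion}

The form of the quantum potential follows from requirements stated entirely in terms of classical ensembles. Among all smooth functionals of the density, local or not, no-signalling leaves only a multiple of Bohm's term and one-system mean fields. Among all smooth functionals of the density and the action, no-signalling is too weak, but consistency of two independent times again gives Bohm's term. In both cases a common coefficient for the two systems is a consequence, and the extra term of \cite{mollai} is excluded.

We have assumed the usual continuity equation, positive smooth densities, and compact configuration spaces of dimension at least two. The relativistic statement uses the parametrized form of the dynamics. Neither principle fixes the sign or size of $\kappa$, so classical mechanics remains a solution and $\hbar$ must come from experiment. In Theorem 3, $\kappa$ is shown to be a constant of the motion. Whether it can differ from one history to another is left open.

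\end{document}
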